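\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Global convergence to linkage equilibrium under multiplicative selection at arbitrarily many loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multiplicative viability model is the reference description of selection acting independently at several loci. Under balancing selection, the product of the one-locus equilibria is locally stable unless linkage is very tight. Its global stability has been known only for two diallelic loci or in perturbative regimes, and the simulations of \citet{FL} show that the local theory is misleading when loci are numerous. We prove global convergence for unlinked loci, with any number of loci and alleles and any strength of selection. For linked loci, with selection intensity $s$ per locus and recombination fraction $r$ between neighbours, we prove it as soon as $r\ge Cs\log(1/r)$, where $C$ is an absolute constant. On circular chromosomes, this condition is optimal up to the logarithm. For $L$ diallelic loci with small total selection $Ls$, the threshold on a circular chromosome is exactly of order $Ls^2$, so that the critical map length does not depend in order of magnitude on the number of loci. The main proof transfers a maximum principle of \citet{DM} to the reproductive value of a gamete in a random pedigree.
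\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Model and biological motivations}

Much of population genetics treats selected loci one at a time. The natural test of this practice is the multiplicative model, where the loci affect survival independently. One would like to know whether they then become statistically independent, whatever the history of the population.

We consider an infinite diploid population with random mating and discrete generations. A gamete is a sequence $x=(x_1,\dots,x_L)$, where the allele $x_i$ belongs to a finite set $\mathcal A_i$ with at least two elements. At meiosis, an individual formed by the gametes $y$ and $z$ draws an inheritance pattern $\tau\in\{-1,1\}^L$ from a law $R$ such that $R(-\tau)=R(\tau)$. It transmits the gamete $\tau(y,z)$, whose $i$th allele is $y_i$ if $\tau_i=1$ and $z_i$ otherwise. The gamete frequencies $p_t$ solve
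\begin{equation}\tag{$P$}\label{P}
\begin{cases}
\displaystyle p_{t+1}(x)=\frac1{\bar w_t}\sum_{y,z,\tau}p_t(y)\,p_t(z)\,w(y,z)\,R(\tau)\,\one_{\tau(y,z)=x},\\[4mm]
\displaystyle w(y,z)=\prod_{i=1}^Lw_i(y_i,z_i),\qquad \bar w_t=\sum_{y,z}p_t(y)\,p_t(z)\,w(y,z).
\end{cases}
\end{equation}
The viability matrices $w_i$ are symmetric with positive entries. We assume that each locus, taken alone, has a stable polymorphism $q_i^*$. Then $p^*=q_1^*\otimes\dots\otimes q_L^*$ is an equilibrium of \eqref{P}. The problem is to decide when $p^*$ attracts every population in which all alleles are present.

\begin{rem}[Symmetric model]\label{rem:sym}
The standard example has alleles $\pm1$ and $w_i(a,b)=1-s\,ab$, with $0<s<1$. In this case $p^*$ is the uniform law.
\end{rem}

\subsection{State of the art}

For additive viabilities, the mean fitness increases and global convergence is known \citep{KL90,Lyubich}. This tool is lost in other multilocus models, where stable cycles can occur \citep{Hastings}.

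For multiplicative viabilities, the local theory is complete. It is due to \citet{BF} for two loci, and to \citet{Roux} and \citet{KL79} in general; see \citet[Chapter II]{Burger}. In particular, $p^*$ is locally stable for unlinked loci. In the symmetric model, it remains so down to recombination fractions of order $s^2$.

The global theory is much thinner. \citet{Moran} proved global convergence for two loosely linked diallelic loci. The theorems of \citet{NHB} apply when selection or epistasis tends to zero, the number of loci and the linkage map being fixed. To our knowledge, the problem was otherwise open, even for unlinked loci.

Local stability does not imply global stability here \citep{FFT,KF}. In their simulations of the symmetric model, \citet{FL} found that a chromosome with many loci can freeze into two complementary gametes, at recombination fractions well above the two-locus threshold. They proposed that the outcome depends on the total selection and on the total map length, and hardly on the number of loci. \citet{Slatkin} supported this view by an approximate analysis.

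\paragraph{Maximum principles and product structure.}
Our starting point is the work of \citet{DM} on two haploid loci with quantitative alleles. They show that the ratio $\nu$ between the recombinant and the parental densities stays bounded above and below. They also observe that reproduction averages the derivative of the log-density with respect to one allele, which gives a Lipschitz bound by the maximum principle. These two estimates force their small variance limit to be a product measure. The first one requires the \emph{total} selection to be smaller than the recombination rate.

We apply both estimates backward in time, to the reproductive value of a gamete, and prove each from the other. The comparison between selection and recombination can then be made locus by locus, and the number of loci drops out.

Several other ingredients are borrowed. Tree expansions of quadratic equations are classical \citep{McKean,RRS}, as is relative entropy for one locus \citep{LA}. The idea that a selected locus affects the reproductive value of a marker in inverse proportion to their recombination fraction is familiar in genetics \citep{Robertson,BE}. Section~\ref{sec:small} uses Fisher's fundamental theorem, the load argument of \citet{Haldane} and the majorant of \citet{Rubio}.

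\subsection{Assumptions}

We assume that, for each $i$, there is a positive probability vector $q_i^*$ such that
\begin{equation}\tag{H1}\label{H1}
w_i\,q_i^*=(1,\dots,1),\qquad v\cdot w_iv<0\quad\text{for all }v\neq0\text{ with }\textstyle\sum_av(a)=0 .
\end{equation}
Multiplying $w_i$ by a constant does not change \eqref{P}, so this is the classical condition for a stable one-locus polymorphism. For two alleles, it means that the heterozygote is the fittest genotype.

Every vector is the sum of a multiple of $q_i^*$ and of a vector with zero sum. Hence the matrix $(1-w_i(a,b))_{a,b}$ is positive semi-definite, of rank $|\mathcal A_i|-1$, and we can write
\[
w_i(a,b)=1-e_i(a)\cdot e_i(b),\qquad e_i(a)\in\mathbb R^{|\mathcal A_i|-1},\qquad \sum_aq_i^*(a)\,e_i(a)=0 .
\]
We define the selection intensity by
\[
s:=\max_{i,a}\,(1-w_i(a,a))=\max_{i,a}|e_i(a)|^2\in(0,1),
\]
so that $1-s\le w_i\le1+s$.

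The linkage map is either linear or circular, without crossover interference:
\begin{equation}\tag{H2}\label{H2}
R(\tau)\propto\prod_{k=1}^{L-1}(1+\varrho_k\tau_k\tau_{k+1})\quad(L\ge2),\qquad\text{or}\qquad
R(\tau)\propto\prod_{k\in\mathbb Z/L\mathbb Z}(1+\varrho\,\tau_k\tau_{k+1})\quad(L\ge3),
\end{equation}
with $\varrho_k,\varrho\in[0,1)$. The linear case is Haldane's model. It includes genomes with several chromosomes, by taking some $\varrho_k=0$. We denote by $d(i,j)$ the graph distance on the line or the cycle, by $r_{ij}=R(\tau_i\ne\tau_j)$ the recombination fractions, and by $r\in(0,1/2]$ the smallest of them between neighbouring loci. We check in Appendix~\ref{app:map} that
\begin{equation}\label{eq:map}
\varrho_k,\varrho\le1-2r,\qquad r_{ij}\ge r,\qquad r_{ij}\ge\tfrac16\min(1,r\,d(i,j))\qquad(i\ne j).
\end{equation}

Finally, we assume that
\begin{equation}\tag{H3}\label{H3}
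\text{every allele of every locus has positive frequency under }p_0 .
\end{equation}
In all our results $R$ is positive, so that $p_t$ is positive for $t\ge L$. We may therefore suppose in the proofs that $p_0$ is positive. The $\ell^1$ norm is denoted by $\|\cdot\|$.

\subsection{Presentation of the results and outline}

Our first result covers loose linkage, with selection of any strength. It does not require \eqref{H2}.

\begin{theorem}\label{thm:loose}
Assume \eqref{H1} and \eqref{H3}, and that $R(\tau')\ge s\,R(\tau)$ whenever $\tau$ and $\tau'$ differ at one locus. Then $p_t$ converges exponentially fast to $p^*$.

The condition on $R$ always holds for unlinked loci. Under \eqref{H2}, it holds if $r/(1-r)\ge\sqrt s$.
\end{theorem}

Our main result covers tight linkage.

\begin{theorem}\label{thm:main}
Assume \eqref{H1}--\eqref{H3} and
\begin{equation}\label{eq:cond}
r\ge2500\,s\log(1/r).
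\end{equation}
Then, for any number of loci and of alleles, $p_t$ converges exponentially fast to $p^*$.
\end{theorem}

Both proofs isolate one locus $i$, by conditioning on the whole history of the other loci. What remains is a one-locus model on a pedigree, in which Mendel's probability $1/2$ is replaced by
\[
\beta(\tau):=R\big(\tau_i=1\,\big|\,\tau_j,\ j\neq i\big).
\]
Under tight linkage, $\beta$ is almost always close to $0$ or $1$. The two parental alleles are mixed only when a crossover falls next to $i$, and we must show that selection at the other loci cannot suppress these crossovers.

To this end, fix a final time $T$. Define the reproductive value by $\varphi_T=1$ and
\begin{equation}\label{eq:phi}
\varphi_t(y)=\sum_{z,\tau}p_t(z)\,w(y,z)\,\beta(\tau)R(\tau)\,\varphi_{t+1}(\tau(y,z)),\qquad0\le t<T .
\end{equation}
The bias that selection induces on the inheritance patterns is the ratio
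\[
\nu_t(\tau\,|\,y,z):=\frac{\varphi_t(\tau(y,z))}{\sum_{\tau'}R(\tau')\,\varphi_t(\tau'(y,z))}.
\]
The key estimate is the following one, where $\kappa_j:=\min\big(1,\,r\max(1,d(i,j))\big)$.

\begin{prop}\label{prop:nu}
Under the assumptions of Theorem~\ref{thm:main}, for all $0\le t\le T$:
\begin{enumerate}
\item[(i)] if $y$ and $y'$ differ only at locus $j$, then $\varphi_t(y')\le(1+96\,s/\kappa_j)\,\varphi_t(y)$;
\item[(ii)] for all $y,z$, we have $\sum_\tau R(\tau)\,\nu_t(\tau\,|\,y,z)\,\beta(\tau)(1-\beta(\tau))\ge r/16$.
\end{enumerate}
\end{prop}

Our last result identifies the threshold when the total selection is small. It also shows that \eqref{eq:cond} is nearly optimal.

\begin{theorem}\label{thm:small}
There is an absolute constant $c>0$ such that the following holds.
\begin{enumerate}
\item[(i)] Assume \eqref{H1}--\eqref{H3}, with two alleles per locus. If $Ls\le c$ and $r\ge Ls^2/c$, then $p_t\to p^*$.
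\item[(ii)] Consider the symmetric model on a circular map. If $Ls\le1$ and $r\le Ls^2/50$, then \eqref{P} has a positive equilibrium at which all allele frequencies equal $1/2$ and
\[
\Cov(x_i,x_j)\ge1-\frac{20\,r}{Ls^2}\ge\frac35\qquad\text{for all }i,j .
\]
\end{enumerate}
\end{theorem}

Three questions are not settled here. We do not know whether the logarithm in \eqref{eq:cond} is needed. We do not prove that the equilibria in (ii) are stable. Finally, (ii) uses rotation invariance, so that optimality is proved for circular maps only. All the convergence results hold for both kinds of maps.

Section~\ref{sec:qual} draws the qualitative consequences of these theorems. Section~\ref{sec:pedigree} sets up the pedigree and proves Theorem~\ref{thm:loose}. Proposition~\ref{prop:nu} is proved in Section~\ref{sec:nu}, and Theorem~\ref{thm:main} follows in Section~\ref{sec:main}. Section~\ref{sec:small}, which can be read independently, proves Theorem~\ref{thm:small}. Two elementary lemmas are proved in the appendices.

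\section{Qualitative results}\label{sec:qual}

\subsection{The critical recombination fraction}

Let $r_c(s)$ be the infimum of the numbers $r_0$ with the following property: $p_t\to p^*$ in every system that satisfies \eqref{H1}--\eqref{H3}, with selection intensity at most $s$ and with $r\ge r_0$.

\begin{prop}\label{prop:rc}
We have $r_c(s)\le\sqrt s/(1+\sqrt s)<1/2$ for all $s\in(0,1)$. Moreover, for $s\le1/3$,
\[
\frac{s}{100}\le r_c(s)\le2500\,s\log(1/s).
\]
\end{prop}

\begin{proof}
The upper bounds follow from Theorems~\ref{thm:loose} and~\ref{thm:main}. For the lower bound, we apply Theorem~\ref{thm:small}(ii) with $L=\lfloor1/s\rfloor$, and with $\varrho$ chosen so that $r=Ls^2/50\ge s/100$.
\end{proof}

\subsection{Local versus global stability}

Consider the symmetric model. For a set $B$ of loci, let $\langle B\rangle_t$ be the mean of $\prod_{i\in B}x_i$ under $p_t$, and let $B_\pm=\{i\in B:\tau_i=\pm1\}$. Expanding $w$ in \eqref{P} gives
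\[
\bar w_t\,\langle A\rangle_{t+1}=\sum_\tau R(\tau)\sum_B(-s)^{|B|}\,\langle B\triangle A_+\rangle_t\,\langle B\triangle A_-\rangle_t .
\]
The linearization at $p^*$ is diagonal, and we recover the known eigenvalues
\[
\lambda_A=\sum_\tau R(\tau)\big[(-s)^{|A_+|}+(-s)^{|A_-|}\big],\qquad A\neq\emptyset .
\]
We have $\lambda_A=1-s$ if $|A|=1$, and $|\lambda_A|\le1+s^2-r(1-s)^2$ otherwise. So $p^*$ is locally stable for $r>s^2/(1-s)^2$, whatever $L$.

By Theorem~\ref{thm:small}, when $Ls\le c$, the threshold for global stability on a circular map is larger by a factor of order $L$. In terms of the whole chromosome, the critical map length $Lr$ is of order $(Ls)^2$, with constants independent of the number of loci. This is the form of dependence proposed by \citet{FL}. Theorem~\ref{thm:main} adds that the effect saturates: no number of loci can raise the threshold above the order $s\log(1/s)$.

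\section{Preliminary results on pedigrees: proof of Theorem~\ref{thm:loose}}\label{sec:pedigree}

In Sections~\ref{sec:pedigree} to~\ref{sec:main}, the locus $i$ is fixed, and $R$ and $p_0$ are positive.

\paragraph{1. One locus with biased segregation.}
For a probability vector $q$ on $\mathcal A_i$, let
\[
m(q)=\sum_aq(a)\,e_i(a),\qquad H(q)=\sum_aq_i^*(a)\log\frac{q_i^*(a)}{q(a)}\ge0 .
\]
Since $|m(q)|^2=-(q-q_i^*)\cdot w_i(q-q_i^*)$, the quantity $|m(q)|$ is a norm of $q-q_i^*$. For $\beta\in(0,1)$, we define the offspring of $q$ and $q'$ by
\[
\mathcal T_\beta(q,q')(a)=\frac{\beta\,q(a)\,(w_iq')(a)+(1-\beta)\,q'(a)\,(w_iq)(a)}{q\cdot w_iq'} .
\]

\begin{lem}\label{lem:one}
Let $q,q'$ be positive and $q''=\mathcal T_\beta(q,q')$. Write $m,m',m''$ for their images under $m(\cdot)$, and $\delta=m-m'$.
\begin{enumerate}
\item[(i)] $H(q'')\le\beta H(q)+(1-\beta)H(q')-\frac14\max(|m|^2,|m'|^2)+(1-s)^{-2}|\delta|^2$.
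\item[(ii)] There is $\gamma(s)>0$ such that, if $s\le\beta/(1-\beta)\le1/s$, then
\[|m''|^2\le\beta|m|^2+(1-\beta)|m'|^2-\gamma(s)|\delta|^2 .\]
\item[(iii)] If $s\le1/2$, then for every $\beta$,
\[|m''|^2\le\beta|m|^2+(1-\beta)|m'|^2-\big(\beta(1-\beta)-2s\big)|\delta|^2 .\]
\end{enumerate}
\end{lem}

This lemma is proved in Appendix~\ref{app:one}.

\paragraph{2. The pedigree.}
Consider the complete binary tree of height $t$. Each internal node $v$ has two parents $v+$ and $v-$, one level closer to the leaves. A \emph{history} $\omega$ assigns a gamete $x^v$ to each leaf and a pattern $\tau^v$ to each internal node. The internal nodes then carry the gametes $x^v=\tau^v(x^{v+},x^{v-})$. We define a probability on histories by
\[
\PP_t(\omega)\propto\prod_{v\text{ leaf}}p_0(x^v)\prod_{v\text{ internal}}R(\tau^v)\,w(x^{v+},x^{v-}).
\]
A history of height $t+1$ consists of a pattern $\tau$ and of two histories $\omega^\pm$ of height $t$, with root gametes $y$ and $z$. We have
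\begin{equation}\label{eq:tree}
\PP_{t+1}(\omega^+,\omega^-,\tau)\propto\PP_t(\omega^+)\,\PP_t(\omega^-)\,w(y,z)\,R(\tau).
\end{equation}
By induction, the root gamete has law $p_t$ under $\PP_t$.

The \emph{background} of a history is obtained by erasing the $i$th coordinate of all the leaf gametes and of all the patterns. It determines every $x_j^v$ with $j\ne i$. For a node $v$ of height $t$, let $q^v$ be the law of the root allele at locus $i$ under $\PP_t$, conditioned on the background being that of the subtree of $v$. Since $w$ is a product, \eqref{eq:tree} gives
\begin{equation}\label{eq:qv}
q^v=\mathcal T_{\beta(\tau^v)}(q^{v+},q^{v-}).
\end{equation}
At a leaf, $q^v$ is a conditional law of $x_i$ given the other alleles, under $p_0$. We denote by $H_0$ and $M_0$ the maxima of $H$ and $|m|^2$ over these finitely many positive laws.

\paragraph{3. A criterion for convergence.}
Draw a history from $\PP_T$. Then draw a path $v_T,\dots,v_0$ from the root to a leaf, which goes from $v$ to $v+$ with probability $\beta(\tau^v)$, and to $v-$ otherwise. We set
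\[
m_t=m(q^{v_t}),\qquad\delta_t=m(q^{v_t+})-m(q^{v_t-}),\qquad\beta_t=\beta(\tau^{v_t}).
\]
By construction, for every function $G$,
\begin{equation}\label{eq:path}
\E\big[\beta_t\,G(q^{v_t+})+(1-\beta_t)\,G(q^{v_t-})\big]=\E\,G(q^{v_{t-1}}).
\end{equation}

\begin{lem}\label{lem:criterion}
Suppose that there is $\gamma>0$ such that, for every locus $i$, every positive $p_0$ and all $1\le t\le T$,
\begin{equation}\label{eq:diss}
\E|m_t|^2\le\E|m_{t-1}|^2-\gamma\,\E|\delta_t|^2 .
\end{equation}
Then $p_t$ converges exponentially fast to $p^*$.
\end{lem}

\begin{proof}
By \eqref{eq:diss}, $\E|m_t|^2$ is non-increasing and $\sum_t\E|\delta_t|^2\le M_0/\gamma$. By Lemma~\ref{lem:one}(i), \eqref{eq:qv} and \eqref{eq:path},
\[
\E H(q^{v_t})\le\E H(q^{v_{t-1}})-\tfrac14\E|m_{t-1}|^2+(1-s)^{-2}\,\E|\delta_t|^2 .
\]
Summing over $t$, we obtain
\begin{equation}\label{eq:rate}
\E|m_T|^2\le\frac4T\Big(H_0+\frac{M_0}{\gamma(1-s)^2}\Big).
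\end{equation}
Let $p_{T,-i}$ be the marginal of $p_T$ on the loci other than $i$. These alleles are functions of the background, so
\[
\|p_T-p_{T,-i}\otimes q_i^*\|\le\E\|q^{v_T}-q_i^*\|\le C\,\E|m_T| ,
\]
where $C$ depends on $w_i$. Replacing the loci one after the other gives
\[
\|p_T-p^*\|\le\sum_i\|p_T-p_{T,-i}\otimes q_i^*\| ,
\]
so that $p_T\to p^*$.

If $p_0$ is close to $p^*$, then $H_0+M_0=O(\|p_0-p^*\|^2)$. By \eqref{eq:rate}, a fixed iterate of \eqref{P} halves the distance to $p^*$ on a ball centred at $p^*$. The convergence is therefore exponential.
\end{proof}

\paragraph{4. Proof of Theorem~\ref{thm:loose}.}
The hypothesis implies that $R$ is positive and that $s\le\beta/(1-\beta)\le1/s$ for every pattern. Lemma~\ref{lem:one}(ii) and \eqref{eq:path} give \eqref{eq:diss}, and Lemma~\ref{lem:criterion} applies. For unlinked loci, $R$ is uniform. Under \eqref{H2}, changing one sign affects at most two factors of $R$, so $R(\tau')/R(\tau)\ge r^2/(1-r)^2$ by \eqref{eq:map}. \qed

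\section{Proof of Proposition~\ref{prop:nu} and regularity estimates on $\varphi_t$}\label{sec:nu}

\subsection{A Lipschitz bias does not suppress crossovers}

A crossover can be inserted by modifying $\tau$ on about $1/r$ loci. Only the oscillation of the bias over such a window matters, as the next lemma shows. It is proved in Appendix~\ref{app:map}.

\begin{lem}\label{lem:map}
Assume \eqref{H2}. Let $a_j\ge0$ be such that $\sum_{j\in I}a_j\le\log2$ for every set $I$ of at most $8/r$ loci. Let $\nu>0$ be a probability density with respect to $R$, such that $\nu(\tau')\le(1+a_j)\,\nu(\tau)$ when $\tau$ and $\tau'$ differ only at $j$. Then the expectation $\E_\nu$ under $\nu R$ satisfies, for every $j$,
\[
\E_\nu\big[\beta\,\one_{\tau_j=-1}\big]\ge\frac{\kappa_j}{24}\,\E_\nu[\beta],\qquad\E_\nu[\beta(1-\beta)]\ge\frac r{16}.
\]
\end{lem}

\subsection{Maximum principle for $\varphi_t$}

Let $a_j=96\,s/\kappa_j$. There are at most two loci at each distance from $i$, and $r\le1/2$. Hence, if $|I|\le8/r$,
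\[
\sum_{j\in I}\frac1{\kappa_j}\le|I|+\frac1r\Big(1+2\sum_{1\le k\le1/r}\frac1k\Big)\le\frac{11+2\log(1/r)}r\le\frac{18\log(1/r)}r .
\]
By \eqref{eq:cond}, $\sum_{j\in I}a_j\le1728/2500<\log2$. In particular $a_j\le1$.

Suppose that (i) holds at time $t$. Changing $\tau_j$ changes only the $j$th allele of $\tau(y,z)$. So $\nu_t(\cdot\,|\,y,z)$ satisfies the assumptions of Lemma~\ref{lem:map}, and (ii) holds at time $t$.

We prove (i) by backward induction. It is trivial at time $T$. Assume it at time $t+1$, and let $y,y'$ differ only at $j$. The gametes $\tau(y,z)$ and $\tau(y',z)$ are equal if $\tau_j=-1$, and differ only at $j$ otherwise. Hence \eqref{eq:phi} gives
\[
\varphi_t(y')\le\frac{1+s}{1-s}\sum_zp_t(z)\,w(y,z)\sum_\tau\beta(\tau)R(\tau)\,\varphi_{t+1}(\tau(y,z))\,\big(1+a_j-a_j\one_{\tau_j=-1}\big).
\]
For each $z$, we apply the first bound of Lemma~\ref{lem:map} to $\nu_{t+1}(\cdot\,|\,y,z)$. Since $a_j\kappa_j/24=4s$, we get
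\[
\frac{\varphi_t(y')}{\varphi_t(y)}\le\frac{1+s}{1-s}\,(1+a_j-4s)\le1+a_j .
\]
The last inequality is equivalent to $1+a_j\le2(1+s)$, which holds. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\paragraph{Law of the pedigree along the path.}
We claim that the subtree of $v_t$ has a law proportional to $\PP_t(\omega)\,\varphi_t(x)$, where $x$ is the root gamete of $\omega$. This is true for $t=T$. If it is true for some $t\ge1$, then by \eqref{eq:tree} the subtree $(\omega^+,\omega^-,\tau)$ of $v_t$ has a law proportional to
\begin{equation}\label{eq:spine}
\PP_{t-1}(\omega^+)\,\PP_{t-1}(\omega^-)\,w(y,z)\,R(\tau)\,\varphi_t(\tau(y,z)).
\end{equation}
This law is invariant under $(\omega^+,\omega^-,\tau)\mapsto(\omega^-,\omega^+,-\tau)$, and $\beta(-\tau)=1-\beta(\tau)$. The two possible steps of the path thus contribute equally to the law of the subtree of $v_{t-1}$. Multiplying \eqref{eq:spine} by $\beta(\tau)$ and summing over $\omega^-$ and $\tau$ gives $\PP_{t-1}(\omega^+)\,\varphi_{t-1}(y)$, by \eqref{eq:phi}. This proves the claim.

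\paragraph{Dissipation.}
By \eqref{eq:spine}, given the two parental subtrees of $v_t$, the pattern $\tau^{v_t}$ has law $\nu_t(\cdot\,|\,y,z)R$. The vector $\delta_t$ is a function of these two subtrees. Proposition~\ref{prop:nu}(ii) therefore yields
\[
\E\big[\beta_t(1-\beta_t)\,|\delta_t|^2\big]\ge\frac r{16}\,\E|\delta_t|^2 .
\]
Condition \eqref{eq:cond} implies $2s\le r/32$. By Lemma~\ref{lem:one}(iii) and \eqref{eq:path}, inequality \eqref{eq:diss} holds with $\gamma=r/32$. Lemma~\ref{lem:criterion} concludes the proof. \qed

\section{The threshold under small total selection: proof of Theorem~\ref{thm:small}}\label{sec:small}

In this section $S=Ls$, and $C$ denotes absolute constants.

\subsection{Convergence above the threshold}

Let $W_t(y)=\sum_zp_t(z)w(y,z)/\bar w_t$ be the marginal fitness, and let $\varepsilon_t=\sd(W_t)$ be its standard deviation under $p_t$. We first bound all linkage disequilibria by the past values of $\varepsilon_t$. This shows that $\log W_t$ is nearly additive. An argument in the manner of Fisher then gives $\sum_t\varepsilon_t^2<\infty$.

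\paragraph{1. A majorant of $\varepsilon_t$.}
For a non-negative sequence $u$ on $\mathbb Z$, let
\[
(Mu)_t=\sup_{n\ge1}\frac1n\sum_{k=0}^{n-1}u_{t-k}.
\]
The maximal theorem of \citet{HL} states that $\|Mu\|_{\ell^2}\le2\|u\|_{\ell^2}$. We take $u_t=0$ for $t<0$, $u_0=1$ and $u_t=\varepsilon_{t-1}$ for $t\ge1$, and we set $\xi=\sum_{k\ge0}4^{-k}M^ku$. Since $\xi_t$ depends only on $(u_k)_{k\le t}$,
\begin{equation}\label{eq:xi}
u\le\xi,\qquad M\xi\le4\xi,\qquad\sum_{t\le T}\xi_t^2\le4\Big(1+\sum_{t<T}\varepsilon_t^2\Big).
\end{equation}
Geometric averages are convex combinations of uniform ones, and $(M\xi)_{t-1}\le2(M\xi)_t$. Hence, for $a\in(0,1]$,
\begin{equation}\label{eq:geom}
\sum_{k\ge0}a(1-a)^ku_{t-k}\le4\xi_t,\qquad\sum_{k\ge0}a(1-a)^k\xi_{t-1-k}\le8\xi_t .
\end{equation}

\paragraph{2. Bounds on the linkage disequilibria.}
Denote by $p_A$ the marginal of a law $p$ on a set $A$ of loci. For disjoint non-empty sets $A$ and $B$, let
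\[
\Delta(p;A,B)=\|p_{A\cup B}-p_A\otimes p_B\|,\qquad r(A,B)=\min_{i\in A,\,j\in B}r_{ij}.
\]
Note that $\Delta$ is $3$-Lipschitz in $p$, and that $r_{ij}$ satisfies the triangle inequality.

\begin{lem}\label{lem:LD}
There is an absolute constant $K\ge12$ such that, if $KS\le1$, then for all $t,A,B$,
\begin{equation}\label{eq:LD}
\Delta(p_t;A,B)\le K^{|A|+|B|}\,\xi_t/r(A,B).
\end{equation}
\end{lem}

\begin{proof}
We argue by induction on time. Suppose that \eqref{eq:LD} holds at time $t$, for all $A,B$. Write $p=p_t$, and let $\pi=w\,(p\otimes p)/\bar w_t$ be the law of $(y,z)$ after selection. Both marginals of $\pi$ equal $\tilde p=W_tp$, and $\|\tilde p-p\|\le\varepsilon_t$.

\emph{Selection.} Let $E,E'\subset A\cup B$ have at most $l$ elements each. We claim that, under $\pi$, the joint law of
\[
(y_{E\cap A},z_{E'\cap A})\qquad\text{and}\qquad(y_{E\cap B},z_{E'\cap B})
\]
is within $C_1K^l\xi_t/r(A,B)$ of the product of their laws, where $C_1$ is absolute and independent of $K$.

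Set $r_0=r(A,B)$. Draw $\theta$ uniformly in $[r_0/3,2r_0/3]$, and let $\Lambda=\{j:\min_{i\in A}r_{ij}\le\theta\}$. This set contains $A$ and does not meet $B$. Let $p^0=p_\Lambda\otimes p_{\Lambda^c}$. Under the law proportional to $w\,(p^0\otimes p^0)$, the two vectors above are independent.

We expand $w$ as a sum over sets $N$ of loci, whose term depends only on $(y_N,z_N)$ and is bounded by $s^{|N|}$. The images of $w\,(p\otimes p)$ and $w\,(p^0\otimes p^0)$ under $(y_E,z_{E'})$ thus differ in norm by at most
\begin{equation}\label{eq:expand}
\sum_Ns^{|N|}\Big(\|(p-p^0)_{E\cup N}\|+\|(p-p^0)_{E'\cup N}\|\Big).
\end{equation}
For $D=E\cup N$ or $E'\cup N$, the norm $\|(p-p^0)_D\|$ equals $\Delta(p;D\cap\Lambda,D\setminus\Lambda)$, and vanishes if $\Lambda$ does not split $D$. If $\Lambda$ separates two loci $j,j'$ and one of them is in $A\cup B$, then $r_{jj'}\ge r_0/3$. Two loci $j,j'\in N$ are separated with probability at most $3r_{jj'}/r_0$. So, by \eqref{eq:LD}, the mean of \eqref{eq:expand} over $\theta$ is at most
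\[
2\sum_{k\ge0}\frac{(KS)^k}{k!}\,3(1+k^2)\,\frac{K^l\xi_t}{r_0}\le18\,\mathrm e\,\frac{K^l\xi_t}{r_0}.
\]
We fix a value of $\theta$ achieving this bound and normalize the two measures. As $\bar w_t\ge1/2$, the claim follows.

\emph{Recombination.} Let $n=|A|+|B|$, with $|A|\le|B|$. Let $a\ge r_0$ be the probability that $\tau$ is not constant on $A\cup B$. Denote by $p^\tau$ the law of $\tau(y,z)$ under $\pi$, so that $p_{t+1}=\E\,p^\tau$ with $\tau$ drawn from $R$. Comparing both $\E[p^\tau_A\otimes p^\tau_B]$ and $\E p^\tau_A\otimes\E p^\tau_B$ with $\tilde p_A\otimes\E p_B^\tau$ gives
\[
\Delta(p_{t+1};A,B)\le\E\,\Delta(p^\tau;A,B)+2\,\E\|p^\tau_A-\tilde p_A\| .
\]
If $\tau$ is constant on $A\cup B$, then $\Delta(p^\tau;A,B)\le\Delta(p;A,B)+3\varepsilon_t$. Otherwise, the claim applies with $l=n-1$.

Next, $p^\tau_A=\tilde p_A$ unless $\tau$ splits $A$ into two non-empty parts $A_\pm$. In that case we apply the claim to the pair $(A_+,A_-)$. It shows that $p^\tau_A$ and $\tilde p_A$ are both within $C_1K^{|A|}\xi_t/r(A_+,A_-)$ of $\tilde p_{A_+}\otimes\tilde p_{A_-}$. Each pair $\{j,j'\}\subset A$ is split with probability $r_{jj'}$, so
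\[
\E\|p^\tau_A-\tilde p_A\|\le C_1|A|^2K^{|A|}\xi_t\le C_1K^{n-1}\xi_t ,
\]
where we used $|A|^2\le4^{|A|-1}\le K^{|B|-1}$. Altogether,
\[
\Delta(p_{t+1};A,B)\le(1-a)\,\Delta(p_t;A,B)+3u_{t+1}+3C_1K^{n-1}a\,\xi_t/r_0 .
\]

Since $\Delta(p_0;A,B)\le3u_0$, we can iterate this inequality and use \eqref{eq:geom}. If \eqref{eq:LD} holds at all times before $t$, we find
\[
\Delta(p_t;A,B)\le(12+24\,C_1K^{n-1})\,\xi_t/r_0 .
\]
The choice $K=12+24\,C_1$ closes the induction.
\end{proof}

\paragraph{3. The marginal fitness is nearly multiplicative.}
We assume from now on that $c\le1/K$. By \eqref{eq:map}, $r_{ij}\ge\rho\,d(i,j)$ with $\rho=\frac16\min(r,1/L)$. The hypotheses of the theorem give $Ls^2\le6c\rho$.

With two alleles, the $e_i(a)$ are real numbers. Let $\mu_i$ be the mean of $e_i(x_i)$ under $p_t$, and let
\[
F_t(y)=\sum_i\log\big(1-\mu_i\,e_i(y_i)\big).
\]

\begin{lem}\label{lem:add}
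We have $\sd(\log W_t-F_t)\le C\,c\,\xi_t$.
\end{lem}

\begin{proof}
Let $\zeta=\xi_t/\rho$. Set $U_i=e_i(y_i)/(1-\mu_ie_i(y_i))$, so that $|U_i|\le2\sqrt s$. Let $c_B$ be the mean of $\prod_{i\in B}(e_i(x_i)-\mu_i)$ under $p_t$. Then
\[
\bar w_tW_t=\mathrm e^{F_t}(1+Q+Q'),\qquad Q=\sum_{i<j}c_{ij}U_iU_j,\qquad Q'=\sum_{|B|\ge3}(-1)^{|B|}c_B\prod_{i\in B}U_i .
\]
Since $|Q|+|Q'|\le\mathrm e^{4S}-1-4S\le1/2$, it suffices to bound $\sd(Q)$ and $|Q'|$ by $CLs^2\zeta$.

\emph{Three loci or more.} Let $|B|=n\ge3$ and $g(B)=\max_{i\in B}d(i,B\setminus\{i\})$. Lemma~\ref{lem:LD}, applied to the most isolated point of $B$ and the rest of $B$, gives $|c_B|\le(2K\sqrt s)^n\zeta/g(B)$. If $g(B)\le\ell$, then $B$ contains at least two distinct pairs of points within distance $\ell$. There are at most $4n^4\ell^2L^{n-2}/n!$ such sets. Summing over dyadic values of $\ell$ gives $\sum_{|B|=n}1/g(B)\le Cn^4L^{n-1}/n!$. Hence
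\[
|Q'|\le\frac{C\zeta}L\sum_{n\ge3}\frac{n^4(4KS)^n}{n!}\le CLs^2\zeta .
\]

\emph{Pairs of loci.} We write $Q=\sum_\ell Q_\ell$, over $\ell=1,2,4,\dots$, with
\[
Q_\ell=\frac12\sum_iU_iV_i,\qquad V_i=\sum_{j:\ \ell\le d(i,j)<2\ell}c_{ij}U_j .
\]
By Lemma~\ref{lem:LD}, $|c_{jk}|$ and $|\Cov(U_j,U_k)|$ are at most $Cs\min(1,\zeta/d(j,k))$. In particular $|Q_\ell|\le CLs^2\ell$, and the scales $\ell<\zeta$ contribute at most $CLs^2\zeta$.

For $\ell\ge\zeta$, the inequality $\min(1,x)\le\sqrt x$ gives
\[
\Var(V_i)\le Cs^3\frac{\zeta^2}{\ell^2}\big(\ell+\zeta^{1/2}\ell^{3/2}\big)\le Cs^3\zeta^2\Big(\frac{\max(1,\zeta)}\ell\Big)^{1/2}.
\]
As $c_{ij}$ is symmetric, $Q_\ell$ differs by a constant from $\frac12\sum_i(U_i+\E U_i)(V_i-\E V_i)$. So $\sd(Q_\ell)\le CLs^2\zeta\,(\max(1,\zeta)/\ell)^{1/4}$. The sum over the remaining scales is again at most $CLs^2\zeta$.
\end{proof}

\paragraph{4. Convergence to a product equilibrium.}
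Label the alleles $1$ and $2$, and let $q_i$ be the frequency of allele $1$ at locus $i$. Up to a constant, $F_t=\sum_if_i(q_i)\one_{y_i=1}$, where
\[
f_i(q)=\log\frac{1-\mu\,e_i(1)}{1-\mu\,e_i(2)},\qquad\mu=q\,e_i(1)+(1-q)\,e_i(2),\qquad|f_i'|\le8s .
\]
Let $\Phi_t=\sum_i\int_0^{q_i}f_i$. Recombination preserves allele frequencies, so the increment of $q_i$ is $\Cov(\one_{y_i=1},W_t)$. Its absolute value is at most $\varepsilon_t/2$. Since $W_t\le2$, we have $\Cov(\log W_t,W_t)\ge\varepsilon_t^2/2$. Lemma~\ref{lem:add} then gives, for $c$ small enough,
\[
\Phi_{t+1}-\Phi_t\ge\Cov(F_t,W_t)-S\varepsilon_t^2\ge\tfrac14\varepsilon_t^2-C\,c\,\xi_t^2 .
\]
The sequence $\Phi_t$ is bounded. Summing over $t$ and using \eqref{eq:xi}, we get $\sum_t\varepsilon_t^2<\infty$ if $c$ is small enough. Consequently $\xi_t\to0$.

By Lemma~\ref{lem:LD}, the distance from $p_t$ to the product of its marginals tends to zero. By Lemma~\ref{lem:add}, $\sd(F_t)\to0$. Therefore $q_i(1-q_i)f_i(q_i)^2\to0$, and the limit points of $q_i$ lie in $\{0,q_i^*(1),1\}$. The increments of $q_i$ tend to zero, so $q_i$ converges. Hence $p_t$ converges to a product $p^\infty$ of one-locus equilibria.

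\paragraph{5. No allele is lost.}
Suppose that allele $1$ of locus $i$ is absent from $p^\infty$. The restriction $h_t$ of $p_t$ to the gametes carrying it solves $h_{t+1}=\mathcal L_th_t$, where
\[
(\mathcal L_th)(x)=\frac2{\bar w_t}\sum_{y,z,\tau}h(y)\,p_t(z)\,w(y,z)\,R(\tau)\,\one_{\tau_i=1}\one_{\tau(y,z)=x}.
\]
These matrices converge to a matrix $\mathcal L$. Let $h^*$ be the product law with allele $1$ at locus $i$ and the marginals of $p^\infty$ elsewhere. Then $\mathcal Lh^*=\lambda h^*$, with $\lambda=w_i(1,2)/w_i(2,2)>1$.

The pattern that takes only locus $i$ from $y$ has positive probability. So there is $\alpha>0$ such that $\mathcal Lh\ge\alpha\|h\|h^*$ for all $h\ge0$. It follows that, for some $n$, $\|\mathcal L^nh\|\ge2\|h\|$ for all $h\ge0$. Then $\|h_{t+n}\|\ge\|h_t\|>0$ for large $t$, which contradicts $h_t\to0$. The same holds for allele $2$, so $p^\infty=p^*$. This proves (i).

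\subsection{Equilibria with strong linkage disequilibrium below the threshold}

Let $\Psi$ be the map $p_t\mapsto p_{t+1}$. It preserves the compact convex set $\mathcal K$ of laws that are invariant under rotations of the loci and under $x\mapsto-x$. For $p\in\mathcal K$, let
\[
X(p)=\sum_xp(x)\,\frac12\Big(1-\frac1L\Big|\sum_ix_i\Big|\Big)
\]
be the mean fraction of loci in the minority. We set $X_0=5r/(Ls^2)\le1/10$, and we denote by $x^+$ the gamete $(1,\dots,1)$.

\paragraph{1. The gamete $x^+$ increases when $X(p)=X_0$.}
The moments $\langle B\rangle$ of odd order vanish. By rotation invariance, each locus disagrees with the majority sign with probability $X_0$, ties being broken by a fair coin. Hence $0\le1-\langle B\rangle\le2|B|X_0$ when $|B|$ is even. Moreover,
\[
\sum_{|B|=2}(1-\langle B\rangle)=\frac12\sum_xp(x)\Big(L^2-\Big|\sum_ix_i\Big|^2\Big)\ge L^2X_0 .
\]
Expanding $w$ and separating the pairs from the larger sets, we find
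\begin{align*}
\sum_zp(z)\,w(x^+,z)-\bar w&=\sum_{|B|\text{ even}}s^{|B|}\langle B\rangle(1-\langle B\rangle)\\
&\ge(1-4X_0)S^2X_0-2X_0\,S(\sinh S-S)\ \ge\ \frac{S^2X_0}5 ,
\end{align*}
since $S\le1$. Also $\bar w\le\cosh1\le8/5$.

A non-constant pattern on the circle has at least two crossovers, so $\tau$ is constant with probability at least $1-Lr/2$. As $S^2X_0=5Lr$ and $Lr\le1/50$, we get, whenever $p(x^+)>0$,
\begin{equation}\label{eq:grow}
(\Psi p)(x^+)\ge\Big(1-\frac{Lr}2\Big)\Big(1+\frac{5Lr}8\Big)\,p(x^+)>p(x^+).
\end{equation}

\paragraph{2. Fixed point.}
Let $p^\circ$ be the uniform law on $\{x^+,-x^+\}$, and let
\[
\alpha(p)=1-\frac{X_0}{\max(X_0,X(\Psi p))}\in[0,1).
\]
The continuous map $p\mapsto(1-\alpha(p))\Psi p+\alpha(p)p^\circ$ sends $\mathcal K$ into $\mathcal K\cap\{X\le X_0\}$. By Brouwer's theorem, it has a fixed point $p$.

Suppose that $\alpha(p)>0$. Then $X(p)=X_0$ and $0<p(x^+)\le1/2=p^\circ(x^+)$. By \eqref{eq:grow}, the map strictly increases $p(x^+)$, which is absurd. So $\alpha(p)=0$ and $\Psi p=p$.

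All allele frequencies equal $1/2$, hence the equilibrium $p$ is positive. Finally, $\Cov(x_i,x_j)\ge1-4X_0$. This proves (ii). \qed

\appendix

\section{Proof of Lemma~\ref{lem:one}}\label{app:one}

We write $e_a=e_i(a)$ and $Z=q\cdot w_iq'=1-m\cdot m'$. Note that $(w_iq)(a)=1-e_a\cdot m$.

\paragraph{1. Proof of (i).}
Let $b=\max(|m|,|m'|)\le\sqrt s$. By concavity of the logarithm,
\[
\log q''(a)\ge\beta\log\big[q(a)(1-e_a\cdot m')\big]+(1-\beta)\log\big[q'(a)(1-e_a\cdot m)\big]-\log Z .
\]
Under $q_i^*$, the variable $e_a\cdot m$ is centred and lies in $[-b,b]$. By concavity again, the mean of $\log(1-e_a\cdot m)$ is at least $\frac12\log(1-b^2)$. The same holds for $m'$. Since $Z\le1-b^2+b|\delta|$, we obtain
\[
H(q'')-\beta H(q)-(1-\beta)H(q')\le\frac12\log(1-b^2)+\frac{b|\delta|}{1-s}\le-\frac{b^2}4+\frac{|\delta|^2}{(1-s)^2}.
\]

\paragraph{2. A formula for $m''$.}
Let $P$ and $P'$ be the covariance matrices of $e_a$ under $q$ and $q'$, divided by $Z$. We have $\sum_aq(a)(1-e_a\cdot m')\,e_a=Z(m-Pm')$, so that
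\begin{equation}\label{eq:m}
m''=\beta(m-Pm')+(1-\beta)(m'-P'm).
\end{equation}
With $x=|m|/\sqrt s\in[0,1]$,
\begin{equation}\label{eq:trace}
\operatorname{tr}P\le s\,\frac{1-x^2}{1-sx}\le\frac{2s}{1+\sqrt{1-s^2}}=:(2-\eta)\,s,
\end{equation}
where $\eta\in(0,1)$ depends only on $s$. The same bound holds for $P'$.

\paragraph{3. Proof of (ii).}
Let $J=\frac{1-\beta}\beta P'$ and $J'=\frac\beta{1-\beta}P$. Their eigenvalues lie in $[0,2-\eta]$. Setting $g=m-Jm$ and $g'=m'-J'm'$, we deduce that
\[
|g|^2\le|m|^2-\tfrac\eta2|Jm|^2,\qquad|g'|^2\le|m'|^2-\tfrac\eta2|J'm'|^2 .
\]
By \eqref{eq:m}, $m''=\beta g+(1-\beta)g'$, so that
\[
|m''|^2=\beta|g|^2+(1-\beta)|g'|^2-\beta(1-\beta)|g-g'|^2 .
\]
Moreover $|\delta|^2\le3(|Jm|^2+|J'm'|^2+|g-g'|^2)$ and $\beta(1-\beta)\ge s/(1+s)^2$. So (ii) holds with $\gamma(s)=\eta s/(6(1+s)^2)$.

\paragraph{4. Proof of (iii).}
Let $\bar m=\beta m+(1-\beta)m'=m'+\beta\delta=m-(1-\beta)\delta$. By \eqref{eq:trace}, the eigenvalues of $P$ and $P'$ lie in $[0,2s]\subset[0,1]$. Hence
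\[
|\beta Pm'+(1-\beta)P'm|^2\le\beta\,m'\cdot Pm'+(1-\beta)\,m\cdot P'm .
\]
Expanding the square of \eqref{eq:m}, we get
\begin{align*}
|m''|^2-|\bar m|^2&\le-\beta\,(m'+2\beta\delta)\cdot Pm'-(1-\beta)\,(m-2(1-\beta)\delta)\cdot P'm\\
&\le\beta^3\,\delta\cdot P\delta+(1-\beta)^3\,\delta\cdot P'\delta\ \le\ 2s|\delta|^2 .
\end{align*}
It remains to use $|\bar m|^2=\beta|m|^2+(1-\beta)|m'|^2-\beta(1-\beta)|\delta|^2$. \qed

\section{Proof of \eqref{eq:map} and of Lemma~\ref{lem:map}}\label{app:map}

\paragraph{1. Linear maps without bias.}
The pattern $\tau$ is a Markov chain, which changes sign between $k$ and $k+1$ with probability $r_k=(1-\varrho_k)/2\in[r,1/2]$. With $d=d(i,j)\ge1$, we have
\[
r_{ij}\ge\tfrac12\big(1-(1-2r)^d\big)\ge\max\big(r,\tfrac25\min(1,rd)\big),
\]
which gives \eqref{eq:map}.

If $i$ is an end locus, then $\beta(1-\beta)\ge r/2$. Otherwise, let $b=r_{i-1}(1-r_i)$ and $b'=r_i(1-r_{i-1})$, which are both at least $r/2$. The event $\tau_{i-1}\ne\tau_{i+1}$ has probability $b+b'$, and $\beta(1-\beta)=bb'/(b+b')^2$ on it. In both cases $\E[\beta(1-\beta)]\ge r/4$.

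\paragraph{2. Circular maps without bias.}
For $d=d(i,j)\le L/2$,
\[
r_{ij}=\frac{(1-\varrho^d)(1-\varrho^{L-d})}{2(1+\varrho^L)} .
\]
This is non-decreasing in $d$, and the case $d=1$ gives $r\le(1-\varrho)/2$. If $(1-\varrho)d\le1$, then $1-\varrho^d\ge(1-\varrho)d/2$ and $1-\varrho^{L-d}\ge(1-\varrho^{L-1})/2$, so that $r_{ij}\ge rd/4$. Otherwise $\varrho^{L-d}\le\varrho^d\le1/\mathrm e$, and $r_{ij}\ge1/6$. This proves \eqref{eq:map}. Since $\beta=1/2$ when $\tau_{i-1}\ne\tau_{i+1}$, we have again $\E[\beta(1-\beta)]\ge r/4$.

By definition of $\beta$, the mean of $\beta\one_{\tau_j=-1}$ is $r_{ij}/2$ if $j\ne i$, and $\E[\beta(1-\beta)]$ if $j=i$. So, for both kinds of maps,
\begin{equation}\label{eq:free}
\E\big[\beta\one_{\tau_j=-1}\big]\ge\kappa_j/12,\qquad\E[\beta(1-\beta)]\ge r/4,
\end{equation}
and $12$ can be replaced by $5$ for linear maps.

\paragraph{3. Adding the bias.}
Let $n=\lceil1/r\rceil+1$, so that $3\le n\le2/r$. By assumption, $\nu$ varies by a factor of at most $2$ when $\tau$ is modified on at most $4n$ loci. For a circular map with $L\le4n$, this gives $\nu\ge1/2$, and the lemma follows from \eqref{eq:free}.

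In the other cases, we define an interval $I_0$ as follows. If $d(i,j)>n$, then $I_0=\{j\}$. If $d(i,j)\le n$, then $I_0$ is the shortest path from $i$ to $j$, together with the loci adjacent to it. Let $I$ be the set of loci at distance less than $n$ from $I_0$. It is an interval of at most $4n-2$ loci.

Condition on $\tau$ outside $I$. Under $R$, the law of $\tau$ on $I_0$ is then that of the linear map on $I_0$, multiplied by at most two boundary factors $1\pm\varrho'\tau_k$ and normalized. Here $0\le\varrho'\le(1-2r)^n\le\mathrm e^{-2}$. Its density with respect to the linear map on $I_0$ is thus at least
\[
\Big(\frac{1-\mathrm e^{-2}}{1+\mathrm e^{-2}}\Big)^2\ge\frac12 .
\]
Under $\nu R$, the corresponding density is at least $1/4$.

If $d(i,j)\le n$, then $I_0$ contains the neighbours of $i$, so $\beta$ is the same function for $R$ and for the linear map on $I_0$. Then \eqref{eq:free} gives $\E_\nu[\beta\one_{\tau_j=-1}]\ge\kappa_j/20$ and $\E_\nu[\beta(1-\beta)]\ge r/16$.

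If $d(i,j)>n$, the neighbours of $i$ lie outside $I$, so $\beta$ is fixed by the conditioning. Hence $\E_\nu[\beta\one_{\tau_j=-1}]\ge\E_\nu[\beta]/8$. \qed

\end{document}
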